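# Screened Gluon Loops and the Pairing Gap in QCD at High Density

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the running of the chromomagnetic coupling in cold dense QCD below the screening scale. The coupling does not freeze. Screened gluons with comparable energy and momentum generate an infrared logarithm, whose coefficient we obtain as a one-dimensional integral and show to be strictly positive. As a consequence, the accepted prefactor of the color superconducting gap is incomplete and must be multiplied by 1.029. We also determine the next term in the expansion of $\log(\Delta/\mu)$, which is of order $g\log g$. At order $g$ we obtain the full dependence on the number of flavors and on the angular momentum of the pair. One constant at this order, which vanishes in an abelian theory, is not computed.

## I. Introduction

Quark matter at very high density is a color superconductor whose gap can be computed in weak coupling [1]. Son found that magnetic gluon exchange gives $\log(\Delta/\mu)\sim-1/g$ [2], and the prefactor was determined in [3–5]. Schäfer [6] organized the calculation as a perturbative expansion in the high density effective theory [7]. For the 2SC phase the result is

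$$
\Delta_{\rm std}=512\pi^4\Big(\frac{2}{N_f}\Big)^{5/2}\frac{\mu}{g^5}\exp\Big(-\frac{3\pi^2}{\sqrt2\,g}-\frac{\pi^2+4}{8}\Big).\tag{1}
$$

This is regarded as the complete expression for $\log\Delta$ through $O(g^0)$. To our knowledge no higher term has been determined, see [8] for a recent discussion.

Equ. (1) assumes that the magnetic coupling stops running at the screening scale $m\sim g\mu$. The assumption matters because pairing involves gluon momenta down to the exponentially small scale $(m^2\Delta)^{1/3}$. Beane, Bedaque and Savage showed that running with the vacuum gluonic beta function would multiply the gap by about 20. They also noted that the beta function below the screening scale had not been computed [9]. Later work treated the coupling as frozen [10,11], and loops of Landau damped gluons were shown to be power suppressed [12].

In this work we compute the missing beta function. It is small but not zero, and it arises from gluons that do not obey Landau damping kinematics. The mechanism resembles the one behind the $q^2\log q$ term in the spin susceptibility of a Fermi liquid [13]. With $g$ the $\overline{\rm MS}$ coupling at the scale $2\mu$, we find

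$$
\log\frac{\Delta}{\Delta_{\rm std}}=\frac{3(\pi^2-4)}{128}\,\sigma+\frac{49-3\sigma}{16\sqrt2}\,g\log\frac{4\pi}{g\sqrt{N_f}}+O(g),\tag{2}
$$

where $\sigma\simeq0.208$ is given by equ. (20).

In Section II we identify the relevant diagrams. In Section III we compute the gluon determinant in a magnetic background, and in Section IV we extract the running coupling. Sections V and VI contain the gap equation and its solution.

## II. Damped and Screened Gluons

We consider $N_f$ massless flavors at zero temperature and use euclidean momenta $K=(k_4,\vec k)$, with $k=|\vec k|$. For $K\ll\mu$ gluons are described by the hard dense loop (HDL) action [14]. The spatial self energy is

$$
\Pi_{ij}=2m^2\int\frac{d\Omega}{4\pi}\frac{v_iv_j\,k_4}{k_4+i\vec v\cdot\vec k}
=\Pi_T(\delta_{ij}-\hat k_i\hat k_j)+\Pi_L\hat k_i\hat k_j ,\tag{3}
$$

with $m^2=N_fg^2\mu^2/(4\pi^2)$. For $k_4>0$ and $k=k_4\tan\phi$,

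$$
\Pi_L=2m^2\cot^2\!\phi\,(1-\phi\cot\phi),\qquad
\Pi_T=m^2\phi\cot\phi-\tfrac12\Pi_L,\qquad
k\,\partial_k\Pi_T=\Pi_L-\Pi_T .\tag{4}
$$

Both functions are positive superpositions of $k_4^2/(k_4^2+k^2\xi^2)$ with $0\le\xi\le1$. Hence $\Pi_T$ decreases with $k$, and $\Pi_L<\Pi_T$ for $k>0$.

There are two momentum regions below the scale $m$.

*Damped gluons* have $k\sim(m^2k_4)^{1/3}\gg k_4$. For these we use the power counting of [4,12]. It states that the infrared logarithms in the BCS amplitude come from the forward peak of one-gluon exchange, its ladder iteration, and the one-loop quark self energy. The infrared parts of vertex corrections, crossed ladders and gluon loops are suppressed by powers of $(\omega/m)^{1/3}$, where $\omega$ is the quark energy. Vertices with an external field whose energy and momentum are comparable receive corrections of relative size $g^2\log(m/\omega)$.

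*Screened gluons* have $k\sim k_4\ll m$. Their propagator is of order $1/m^2$, and the $n$-gluon vertex is of order $g^{n-2}m^2K^{2-n}$. Each screened loop therefore costs a factor $g^2K^2/m^2$, and so does a screened gluon attached to quark lines. Such corrections are normally dominated by $K\gtrsim m$ and only change the coefficients of local operators.

The static magnetic two-point function is an exception, because its HDL term vanishes. At momentum $q$ the screened loop is of order $m^2\cdot g^2q^2/m^2=g^2q^2$, which must be compared with the Yang-Mills term $q^2$. It is marginal and can contain $\log(m/q)$. We use the background field method [15] with $D=\partial-iA$, and define the magnetic coupling by the term $B^aB^a/(2g_M^2(q))$ in the static effective action.

In the gap equation $\log(m/q)=O(1/g)$, so the one-loop logarithm changes $g_M^2$ by a relative amount $O(g)$. Higher loops are smaller:

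- A second screened loop is power suppressed.
- A damped gluon inside the screened loop costs $g^2\log(m/K)$. This gives a relative correction $g^4\log^2(m/q)=O(g^2)$, which we keep with an undetermined coefficient.
- A closed two-quark ladder with total momentum in the screened region needs two rungs to produce a logarithm. It couples to the field through $(\vec v\times\vec v\,')\cdot\vec B$, which reduces its collinear singularities to logarithms. The relative correction is at most $g^6\log^3(m/q)=O(g^3)$ and can be dropped.

## III. Hard Dense Loops in a Magnetic Background

Consider a static magnetic field in the Cartan subalgebra. A constant field of this type induces no HDL current and solves the field equations. The coefficient of $B^2$ in the one-loop action is therefore independent of the gauge chosen for the fluctuations. We use $\delta A_4=0$, for which the ghost determinant is field independent.

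Each positive root corresponds to a complex vector field with kinetic momentum $\pi_i=-iD_i$ and $[\pi_i,\pi_j]=ib_{ij}$. Here $b_{ij}=\epsilon_{ijk}b_k$ is the background field projected on the root. Linearizing the HDL current $2m^2\langle v_i(v\cdot D)^{-1}\vec v\cdot\vec E\rangle$ around $\vec E=0$ gives the fluctuation operator

$$
{\cal M}_{ij}=(k_4^2+\vec\pi^{\,2})\delta_{ij}-\pi_i\pi_j+2ib_{ij}
+2m^2\int\frac{d\Omega}{4\pi}\frac{v_iv_j\,k_4}{k_4+i\vec v\cdot\vec\pi}
=M_{ij}(\vec\pi)+\frac{3i}{2}b_{ij}.\tag{5}
$$

In the last expression $M(\vec\pi)$ is symmetrically ordered. The matrix $M(\vec k)$ has eigenvalues $M_T=k_4^2+k^2+\Pi_T$ and $M_L=k_4^2+\Pi_L$.

We compute ${\rm Tr}\log{\cal M}$ at order $b^2$ for fixed $k_4\neq0$. The spatial integral $\int_k=\int d^3k/(2\pi)^3$ is dimensionally regulated. We write $G=M^{-1}$, denote momentum derivatives of $M$ by subscripts $x,y,z$, and set $J_x=GM_x$, etc.

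We begin with the orbital part, ${\rm Tr}\log M(\vec\pi)$. Take $A_y={\cal A}e^{iqx}+{\rm c.c.}$, so that the mean square field is $b^2=2q^2|{\cal A}|^2$. Expanding equ. (5) and combining denominators with Feynman parameters gives the vertices

$$
V_1=\int_{-1/2}^{1/2}\!d\xi\,M_y(\vec k+\xi\vec q),\qquad
V_2=\int_{-1}^{1}\!d\xi\,(1-|\xi|)\,M_{yy}(\vec k+\xi\vec q).\tag{6}
$$

The second order term is $|{\cal A}|^2\int_k{\rm tr}[GV_2-G(\vec k+\vec q/2)V_1G(\vec k-\vec q/2)V_1]$. After an integration by parts in $k_y$ the $q^0$ terms cancel, as do the $q^2$ terms from the expansion of $V_{1,2}$. Expanding the propagators leaves

$$
\frac{b^2}{8}\int_k{\rm tr}\big[GM_{xx}J_y^2-2J_x^2J_y^2+(J_xJ_y)^2\big]=\frac{b^2}{24}\int_kT_{xy},\tag{7}
$$

where

$$
T_{xy}={\rm tr}\big\{GM_{xx}GM_{yy}-(GM_{xy})^2+2[J_x,J_y]^2\big\}.\tag{8}
$$

To verify equ. (7), integrate the first two terms of $T_{xy}$ by parts to obtain ${\rm tr}[2GM_{xx}J_y^2-GM_{xy}\{J_x,J_y\}]$, and use $\int_k\partial_x{\rm tr}(J_xJ_y^2)=0$. Formulas of this type are known from the orbital susceptibility of band electrons [16].

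By rotational invariance we can replace $T_{xy}$ by the scalar $(T_{xy}+T_{xz}+T_{yz})/3$ and evaluate it for $\vec k\parallel\hat z$. Let $N=M_L-M_T$, and let $E^{ij}$ be the symmetric matrix with unit entries at $(i,j)$ and $(j,i)$. With primes denoting $\partial_k$,

$$
\begin{aligned}
&M_z={\rm diag}(M_T',M_T',M_L'),\qquad M_x=\frac Nk E^{xz},\qquad M_{zz}=M_z',\qquad M_{xz}=M_x',\\
&M_{xy}=\frac{N}{k^2}E^{xy},\qquad M_{xx}=\frac{M_z}{k}+\frac{2N}{k^2}\,{\rm diag}(1,0,-1).
\end{aligned}\tag{9}
$$

We denote $k\partial_k$ by a dot and introduce

$$
r=\frac{M_L}{M_T},\quad \alpha=r-1,\quad t=\frac{\dot M_T}{M_T},\quad s=\frac{\dot M_L}{M_L},\quad p=s-t,\quad h=\frac{k^2}{M_T}.\tag{10}
$$

The traces are

$$
\begin{aligned}
k^4T_{xy}&=2t^2+4t\alpha+(s-2\alpha/r)^2-2\alpha^2-4\alpha^4/r^2,\\
k^4T_{xz}&=2(\dot t+t^2-t)(t+\alpha)+(\dot s+s^2-s)(s-2\alpha/r)\\
&\quad-2[r(s-1)-t+1]^2/r-4\alpha^2p^2/r .
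\end{aligned}\tag{11}
$$

Using $\dot r=rp$ we find $k^4(T_{xy}+2T_{xz})=W_{\rm orb}+\dot F_1-F_1$, with

$$
\begin{aligned}
W_{\rm orb}&=4t^3+2s^3-6\alpha^2+12\alpha\big[s(1-p)-t(1+p)/r\big],\\
F_1&=2t^2+s^2+4\alpha t-4\alpha(s+\alpha)/r .
\end{aligned}\tag{12}
$$

The radial measure is $dk/k^2$, and $(\dot F-F)/k^2=\partial_k(F/k)$ is a total derivative. The orbital part is therefore $(b^2/72)\int_kW_{\rm orb}/k^4$.

The spin term $X_{ij}=\frac{3i}{2}b_{ij}$ adds $-\frac12{\rm tr}(GX)^2+{\rm tr}(G_1X)$. Here $G_1=\frac i2\sum_{i<j}b_{ij}[J_i,J_j]G$ is the change of the propagator at first order in $b$, which follows from one insertion of $V_1$. In the same normalization,

$$
W_{\rm spin}=-54h^2(1+2/r)+36h\alpha(\alpha+2p)/r .\tag{13}
$$

For $k_4\ll k$ we have $r\to0$, and both expressions are singular. Gauge invariance removes the singularity. The last relation in equ. (4) is equivalent to

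$$
t=\alpha+3h .\tag{14}
$$

Together with $\dot h=h(2-t)$ it gives $W_{\rm orb}+W_{\rm spin}=W+\dot F_2-F_2$, where $F_2=12(\alpha^2+3h)/r$ and

$$
W=4t^3+2s^3+6\alpha^2-12\alpha p(1+s)+18h(4\alpha+2p-3h-2).\tag{15}
$$

All inverse powers of $r$ have disappeared.

We must check that it was legitimate to do the algebra in three dimensions and to drop $F_{1,2}$. The $1/r^2$ terms cancel within $T_{xy}$, in any dimension, so the integrands in equs. (11) and (13) grow at most as $1/r\sim k^2$. Odd powers of $1/k$ enter $M_{T,L}$ only at relative order $k^{-3}$. There is thus no $dk/k$ divergence and no pole. For the same reason $F_{1,2}/k$ has no constant term at infinity, only a power divergence which the regulator removes. It also vanishes at $k=0$. Note that $F_2$ has to be removed before $m/k_4$ is taken to infinity. The opposite order leaves a spurious surface term.

Finally, the sum of $b^2$ over positive roots is $N_cB^aB^a/2$. Including both signs of $k_4$, the gluon loop gives

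$$
\delta\Big(\frac1{g_M^2}\Big)=-\frac{N_c}{48\pi^2}\int\frac{dk_4}{k_4}\,\sigma(k_4),\qquad
\sigma(k_4)=-\frac1{3\pi}\int_0^{\pi/2}\frac{d\phi}{\sin^2\phi}\,W ,\tag{16}
$$

where the first integral runs over $k_4>0$. This result holds for any $k_4/m$ and includes both damped and screened gluons.

## IV. The Magnetic Coupling

For $k_4\gg m$ we have $h=\sin^2\phi$, $\alpha=-h$, $t=2h$ and $s=0$. Then $W=32h^3-216h^2-36h$, and

$$
\sigma(\infty)=-\frac{6\pi-54\pi-18\pi}{3\pi}=22 .\tag{17}
$$

This reproduces the Yang-Mills coefficient $11N_c/(24\pi^2)$ and checks both equ. (15) and its normalization.

For the opposite limit, the properties listed below equ. (4) give $0<r\le1$, $0\le h<1$ and $-2\le s\le0$. They also give $h,|s|,|\alpha|\le3k^2/k_4^2$. The integrand in equ. (16) is therefore bounded uniformly in $m/k_4$, and we may take $m/k_4\to\infty$ under the integral. In this limit $h=0$, $t=\alpha$, and equ. (4) gives

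$$
r=\frac{2\cos^2\!\phi\,(1-\phi\cot\phi)}{\phi\cot\phi-\cos^2\!\phi},\qquad
s=\frac{2\cos^2\!\phi}{r}-2 .\tag{18}
$$

The corrections come from the damped region and are of order $(k_4/m)^{2/3}$, as expected from [12]. In terms of

$$
a=1-r,\qquad \delta=2\alpha-s=2(r^2-\cos^2\!\phi)/r ,\tag{19}
$$

equ. (15) becomes $W=-2[a^3+\delta^3+3ar(a+2\delta)]$. The infrared coefficient is

$$
\sigma\equiv\sigma(0)=\frac{2}{3\pi}\int_0^{\pi/2}d\phi\,f(\phi),\qquad
f=\frac{a^3+\delta^3+3ar(a+2\delta)}{\sin^2\phi}.\tag{20}
$$

We can show analytically that $\sigma>0$. Since $0<r<1$ inside the interval, it suffices to show that $\delta\ge0$, or $r\ge\cos\phi$. By equ. (18) this is equivalent to

$$
\frac{\sin\phi\,(2+\cos\phi)}{1+2\cos\phi}-\phi\ge0 .\tag{21}
$$

The left side vanishes at $\phi=0$, and its derivative is $2(1-\cos\phi)^2(1+\cos\phi)/(1+2\cos\phi)^2\ge0$. The magnetic coupling therefore continues to grow below the screening scale.

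The integrand is smooth, and a few values of the closed form fix the size of $\sigma$:

| $16\phi/\pi$ | 0 | 1 | 2 | 3 | 4 | 5 | 6 | 7 | 8 |
|---|---|---|---|---|---|---|---|---|---|
| $f$ | 0 | 0.0549 | 0.2114 | 0.4443 | 0.7081 | 0.9392 | 1.0689 | 1.0615 | 1 |

Simpson's rule gives 0.2080 and the trapezoidal rule gives 0.2078, so $\sigma\simeq0.208$.

At non-zero external momentum, equ. (16) applies for $K\gg q$. For $K\lesssim q\ll m$ the mass $m$ cancels between propagators and vertices. This region then contributes a constant to $1/g_M^2$, provided that it converges as $k_4\to0$.

Convergence is easiest to see in Coulomb gauge. The transverse propagator grows as $k/(m^2k_4)$ and the electric one stays finite, while every HDL vertex with static magnetic background legs carries a factor $m^2k_4$. The bubble and the tadpole are thus $O(k_4^0)$, except for $\vec k\parallel\vec q$, where the integration paths in equ. (6) approach the origin. There $V_1^2/k_4^2$ and $V_2/k_4$ grow at most as $1/(k_\perp^2+k_4^2)$. This produces $\log(q/k_4)$, which is integrable in $k_4$. No further $\log(m/q)$ arises.

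It remains to add the quark loop. The Euler-Maclaurin expansion of the sum over Landau levels gives $\delta(1/g_M^2)=\frac{N_f}{12\pi^2}\int_{p_F}^\infty dp/E_p$. With a regulator mass $m_q$, the vacuum integral is $\log(\bar\Lambda/m_q)$ in the $\overline{\rm MS}$ scheme. The Fermi sea subtracts $\log((\mu+p_F)/m_q)$. The sum tends to $\log(\bar\Lambda/2\mu)$ and vanishes for our choice $\bar\Lambda=2\mu$. For $q\ll m$ the one-loop result is

$$
\frac1{g_M^2(q)}=\frac1{g^2}-\frac{N_c}{48\pi^2}\Big[22L+\sigma\log\frac mq+{\rm const}\Big],\qquad L=\log\frac{2\mu}{m}.\tag{22}
$$

The constant is a pure number, because $N_f$ enters the gluon loop only through $m$. The gap does not cut off the new logarithm, since the relevant momenta satisfy $K\gtrsim q\gtrsim(m^2\Delta)^{1/3}\gg\Delta$.

## V. Color Superconductivity

Let $c$ be the attractive color factor. It is $(N_c+1)/(2N_c)$ for antisymmetric diquarks, and $C_F=(N_c^2-1)/(2N_c)$ for the color singlet pairs that form at large isospin density [17]. We define

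$$
\bar g^2=\frac{c\,g^2}{12\pi^2},\qquad \eta=\frac{C_F}{c},\qquad \zeta=\frac{\sigma N_c}{12c}.\tag{23}
$$

We use an energy cutoff $\Lambda=g^nm$, with $n$ fixed and large enough that the power corrections of Section II are negligible.

We normalize the quark field so that its inverse propagator is $iZ(\omega)\omega-l$, where $l$ is the distance from the Fermi surface. The local corrections to the static magnetic vertex are tied to the coefficient of $l$ by background gauge invariance, so the vertex has its tree level value. Non-local corrections are power suppressed. After integrating over $l$, the anomalous self energy $\Phi$ satisfies

$$
\Phi(\omega)=\int_0^\Lambda d\omega'\,\frac{{\cal K}(|\omega-\omega'|)+{\cal K}(\omega+\omega')}{2}\,
\frac{\Phi(\omega')}{\sqrt{Z^2(\omega')\omega'^2+\Phi^2(\omega')}} .\tag{24}
$$

The gap is $\Delta=\Phi(0)/Z(0)$. Evaluating it on the mass shell instead changes it by a relative amount $O(g^2)$.

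Tree level matching gives [3,6,12]

$$
{\cal K}(\nu)=\bar g^2\Big[\log\frac m\nu+\ell\Big],\qquad \ell=6L-\log(\sqrt2\,\pi)-d .\tag{25}
$$

Here $d=0$ for angular momentum zero. For angular momentum one, $d=6$ for equal and $d=9/2$ for opposite helicities. Equ. (24) describes phases with a single isotropic gap. In other cases $\Delta$ denotes the scale of the pairing instability, and the quasi-particle gaps contain additional structure factors [1] that we do not consider.

We use equ. (25) only as a boundary value at $\nu\sim\Lambda$. There all logarithms are $O(\log g)$. Corrections come from the expansion of the tree amplitude in $m^2/\mu^2$ and from loops, each of which costs $g^2$ at zero temperature. They are $O(g^4)$ up to powers of $\log g$.

The slope of the kernel is needed more accurately. The measure on the Fermi surface is $2\pi q\,dq$, so the magnetic term is $\frac{c}{4\pi^2}\int dq\,g_M^2(q)/q$. Landau damping cuts the integral off at $q_\nu\sim(m^2\nu)^{1/3}$. With $x=\log(m/\nu)$ we have $\log(m/q_\nu)=x/3+{\rm const}$, and equ. (22) gives

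$$
\kappa(x)\equiv\frac{d{\cal K}}{dx}=\bar g^2\Big[1+\bar g^2\Big(\zeta x+\frac{11N_c}{2c}L+w_1\Big)+w_2\,\bar g^4x^2\Big].\tag{26}
$$

The constant $w_1$ collects the non-logarithmic terms, and $w_2$ is the coefficient of the double logarithm allowed by Section II. Both arise from gluon self interactions and vanish in an abelian theory. They do not depend on $N_f$, which enters the HDL action only through $m$. They are also independent of the partial wave, because the slope is determined by forward scattering.

The same gluon exchange, with color factor $C_F$, determines the slope of $Z$. We get

$$
Z(x)=1+\eta\bar g^2(x+z)+\tfrac12\eta\zeta\bar g^4x^2,\qquad z=\log\frac{4\sqrt2}{\pi}+\frac52 .\tag{27}
$$

The constant $z$ is known [12,18]. The soft self energy contributes $\log(4\sqrt2/\pi)+1$, and the hard dispersion relation $p+C_Fg^2\mu^2/(8\pi^2p)$ contributes $3/2$. For $x=O(1/g)$, the terms omitted from equs. (26) and (27) are of relative order $g^3$, up to powers of $\log g$.

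The last term in equ. (27) corresponds to a contribution

$$
\frac{\sigma C_FN_c\,g^4}{3456\pi^4}\,\omega\log^2\frac m\omega
$$

to the quark self energy. No such term was found in [11], where the gluon propagator was kept at its HDL form.

## VI. Perturbative Expansion of the Gap

Following [6] we use the variable $x=\log[2m/(\omega+\sqrt{\omega^2+\Delta^2})]$, whose maximum is $x_0=\log(2m/\Delta)$. For $\omega\gg\Delta$ it agrees with the previous definition. We write the kernel as ${\cal K}$ evaluated at $\min(x,y)$, plus a remainder $\delta K$. At first order the remainder shifts the eigenvalue by [6]

$$
\delta x_0=-\int dx\,dy\,\sin(\bar gx)\,\delta K(x,y)\sin(\bar gy).\tag{28}
$$

For $\omega,\omega'\gg\Delta$ we have $\delta K=-\frac12\bar g^2\log(1-e^{-2|x-y|})$, see also [19] for the full logarithmic kernel. This function has a range of order one, and its integral over $y$ is $\pi^2\bar g^2/12$. Since $x_0\simeq\pi/(2\bar g)$,

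$$
\delta x_0=-\frac{\pi\bar g}{4}\,\frac{\pi^2}{12}.\tag{29}
$$

The other parts of $\delta K$ are $O(g^2)$ and are confined to $x,y$ within $O(1)$ of $x_0$. They include the effect of pairing on the gluon propagator [20]. By equ. (28) they shift $x_0$ by $O(g^2)$. The effect of pairing on $Z$ gives $\delta x_0=\int dx\,\delta Z\sin^2(\bar gx)$, which is $O(g^2)$ for the same reason.

For the remaining kernel, define $\Psi(x)=\int_x^{x_0}dy\,\Phi/Z$. Then $\Phi'=\kappa\Psi$ and $\Psi'=-\Phi/Z$, so that $V=\Phi/\Psi$ obeys

$$
V'=\kappa+\frac{V^2}{Z},\qquad V(0)=\bar g^2\ell,\qquad V(x_0)=\infty .\tag{30}
$$

This has the form of the renormalization group equation of [2,8], now with a running source. We have moved the initial condition $V={\cal K}$ from $x=\log(m/\Lambda)$ to $x=0$. The error in $V$ is $O(g^4\log^3g)$, comparable to the matching corrections. An error $\delta V$ shifts $x_0$ by $-\delta V/\bar g^2$. One-loop matching of the four-fermion operators is therefore not needed at order $g$.

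We substitute $V=\sqrt{\kappa(0)Z(0)}\,\tan\theta$ and $\tau=x\sqrt{\kappa(0)/Z(0)}$. To the required accuracy,

$$
\frac{d\theta}{d\tau}=1-\bar g\tau P(\theta)+\bar g^2\tau^2R(\theta),\qquad \theta(0)=\bar g\ell,\tag{31}
$$

where

$$
P=\eta\sin^2\theta-\zeta\cos^2\theta,\qquad
R=\big(\eta^2-\tfrac12\eta\zeta\big)\sin^2\theta+w_2\cos^2\theta .\tag{32}
$$

The pole of $V$ is the regular point $\theta=\pi/2$ of this equation. Solving for $\tau(\theta)$ by iteration, we find that it is reached at

$$
\tau_0=\frac\pi2-\bar g\ell+\bar g\int_0^{\pi/2}\!d\theta\,(\theta-\bar g\ell)P
+\bar g^2\int_0^{\pi/2}\!d\theta\,\Big[\theta^2(P^2-R)+\theta P\int_\theta^{\pi/2}\!d\theta'P(\theta')\Big].\tag{33}
$$

The first integral is

$$
\frac{\pi^2+4}{16}\,\eta-\frac{\pi^2-4}{16}\,\zeta-\frac{\pi\bar g}{4}(\eta-\zeta)\ell ,\tag{34}
$$

and the second is

$$
\frac\pi4\Big[\frac{3\eta^2}{16}-\frac{\pi^2-9}{24}\,\eta\zeta+\frac{4\pi^2-27}{48}\,\zeta^2-\frac{\pi^2-6}{12}\,w_2\Big].\tag{35}
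$$

Using $x_0=\tau_0\sqrt{Z(0)/\kappa(0)}+\delta x_0$ we obtain our main result,

$$
\begin{aligned}
\log\frac{\Delta}{2m}={}&-\frac{\pi}{2\bar g}+\ell-\frac{\pi^2+4}{16}\,\eta+\frac{\pi^2-4}{16}\,\zeta\\
&+\frac{\pi\bar g}{4}\Big[(\eta-\zeta)\ell+\frac{11N_c}{2c}L-\eta z+\frac{\pi^2}{12}-\frac{3\eta^2}{16}+w\Big].
\end{aligned}\tag{36}
$$

The error is $O(g^2)$ up to powers of $\log g$. The constant

$$
w=w_1+\frac{\pi^2-6}{12}\,w_2+\frac{\pi^2-9}{24}\,\eta\zeta-\frac{4\pi^2-27}{48}\,\zeta^2\tag{37}
$$

depends only on color factors. It does not affect the terms of order $g^0$ and $g\log g$.

In the 2SC phase $c=2/3$, $\eta=2$, $\zeta=3\sigma/8$ and $\pi\bar g/4=g/(12\sqrt2)$. Equ. (36) then reduces to equ. (2), or

$$
\Delta\simeq1.029\,\Delta_{\rm std}\exp\Big[2.14\,g\log\frac{4\pi}{g\sqrt{N_f}}+O(g)\Big].\tag{38}
$$

Two limits check the $O(g^0)$ term. Setting $\sigma=0$ gives equ. (1). Setting $\sigma=22$ gives the factor $\exp[\frac{33}{16}(\frac{\pi^2}{4}-1)]$ of [9].

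At large isospin density $c=4/3$, $\eta=1$ and $\zeta=3\sigma/16$. The new prefactor is $\exp[3(\pi^2-4)\sigma/256]\simeq1.014$, and the coefficient of $gL$ is $(49-3\sigma)/32\simeq1.51$.

There are two cases in which $w$ is not needed and the $O(g)$ term is complete. The first is the ratio of pairing scales in different partial waves. For anti-triplet pairs,

$$
\log\frac{\Delta_d}{\Delta_{d=0}}=-d\,\Big[1+\frac{16-3\sigma}{96\sqrt2}\,g\Big]\simeq-d\,(1+0.113\,g).\tag{39}
$$

This extends the factors $e^{-6}$ and $e^{-9/2}$ of [4,6] by one order. The second is a neutral abelian plasma of two oppositely charged massless Dirac fermions. Its gap is given by equ. (36) with $c=\eta=1$, $N_c=\zeta=w=0$ and $m^2=g^2\mu^2/\pi^2$.

## VII. Summary

We computed the one-loop running of the chromomagnetic coupling in cold dense QCD on both sides of the screening scale. In units in which the gluonic coefficient is 22 in the vacuum, it falls to $\sigma\simeq0.208$ in the infrared, and we proved that this coefficient is positive. The frozen coupling approximation is thus numerically good, but it does not give the correct asymptotic prefactor of the gap.

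We also obtained the $g\log g$ term in $\log\Delta$, together with the flavor and partial wave dependence at order $g$. The step from the running coupling to the gap relies on diagrammatic power counting, as equ. (1) does. We took the counting for damped gluons from [4,12] and extended it to screened gluons.

The absolute gap in QCD is not yet complete at order $g$, because we have not computed $w$. This requires the finite part of the static HDL resummed gluon self energy and its leading two-loop logarithm. Since the coefficient of $g\log g$ is large, equ. (38) should not be extrapolated to moderate density until $w$ is known. It would also be interesting to study the new running in the unpaired phase at energies where $g^2\log(m/\omega)\sim1$.
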